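\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Invariant Operations on Differential Operators]{Invariant Operations on Differential Operators Acting on Tensor Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Vect}{\mathit{Vect}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eval}[1]{\langle{#1}\rangle}

\begin{document}

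\begin{abstract}
We describe all $\Vect(M)$-invariant multilinear operations on spaces of linear or multilinear differential operators between tensor bundles of arbitrary type, in every dimension $n\geq 2$. Such an operation is, in exactly one way, a sum indexed by trees of composites of its arguments with invariant operators on tensor fields. An operation defined only up to order $k$ either has this form or vanishes up to order $k-c$, where $c$ depends neither on the bundles nor on $n$ or $k$.

As applications, we obtain explicit bases of the invariant operations with any number of arguments on operators acting on forms, and of the invariant linear maps between any two modules of linear differential operators. We also classify the modules of multidifferential operators up to isomorphism.
\end{abstract}
\maketitle

\section{Introduction}
Let $V$ and $W$ be irreducible bundles of tensors, possibly twisted by densities, over a manifold $M$ of dimension $n$. The space $\Diff(V,W)$ of differential operators from $V$ to $W$ is a module over the Lie algebra $\Vect(M)$ of vector fields. It is filtered by the submodules $\Diff^k(V,W)$ of operators of order at most $k$. The equivariant maps between these modules are the constructions that can be performed on differential operators when no coordinates, connection or metric are given.

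These maps have been determined one family at a time. Operators on densities are treated in \cite{DO,LMT,Ma}, and in \cite{GMO,Bo} for $n=1$. Poncin \cite{Po} and Boniver, Hansoul, Mathonet and Poncin \cite{BHMP} treated the operators from $p$-forms to functions. In order at least three they found five maps, built from the de Rham differential $d$, the transposition $D\mapsto D^t$ and the evaluation $D\mapsto D(1)$. A few more exist in orders one and two. The proof in \cite{BHMP} goes through the projectively equivariant symbol calculus of \cite{LO}, and it needs an explicit quantization formula for the family at hand.

The corresponding question for tensor fields is Veblen's problem. It is solved for linear operators \cite{Ru,Te,Ki} and for bilinear ones \cite{Gr}. For more arguments it is open in general; see \cite{Do,DMS} for recent progress on the line.

In this paper, we deal with all tensor bundles at once, for $n\geq2$. The differential operators may be multilinear, and so may the maps between them, which we call \emph{operations}. There is an obvious supply of invariant operations: one transposes the arguments in any way, and composes them along a tree with invariant operators on tensor fields. Our main result, Theorem~\ref{thm.main}, states that on operators of unrestricted order there are no others, and that different trees give independent operations. It is an analogue, for diffeomorphisms, of Procesi's description of the equivariant maps of matrices \cite{Pr}, with the difference that no traces occur.

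In the cases of most interest the answer is entirely explicit.
\begin{itemize}
\item On operators acting on forms, all invariant operations, with any number of arguments, are generated by composition, transposition, $d$, the wedge product and the constant $1$. We give their number.
\item Suppose that no $V_i$ is the bundle of functions and no $W_i$ is that of $n$-forms. The invariant operations
\[
\Diff(V_1,W_1)\times\cdots\times\Diff(V_p,W_p)\to\Diff(V,W)
\]
then have a basis consisting of words in the arguments, their transposes and $d$.
\item The invariant linear maps $\Diff(V,W)\to\Diff(V',W')$ fall into four explicit families, without any assumption on the bundles.
\item Two modules of multidifferential operators are isomorphic only if they differ by a transposition or a permutation of the arguments.
\end{itemize}
We also find the commutant of the polynomial vector fields in every tensor power of $\C[x^1,\ldots,x^n]$. Nishiyama \cite{Ni} had determined it for powers not exceeding $n$; see also \cite{SST}.

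Operations defined only on operators of order at most $k$ are controlled by Theorem~\ref{thm.fin}. Each of them either comes from trees or vanishes up to order $k-c$, where $c$ is independent of the bundles, of $n$ and of $k$. We do not compute $c$, and we do not list the operations of the second kind, which include the principal symbol and the low order maps of \cite{BHMP}. Nor do we solve Veblen's problem, which enters as an ingredient of the general answer.

The proof regards the kernel of an operation as a function of several points of $M$. Combining Lie derivatives with coefficients that depend on these points, we obtain equations that do not involve the bundles, and whose solutions are located on trees. A related elimination is used by Feigin, Kanel-Belov and Khoroshkin \cite{FKK} to prove that tensor modules are Noetherian. Ideals generated by products over the cuts of a graph come from the theory of box splines \cite{DM}. The last step, which splits an invariant distribution along a partial diagonal into local factors, is in the spirit of Kirillov \cite{Ki} and of \v{C}ap and Slov\'ak \cite{CS}. Trees also describe the operations on Hochschild cochains that make sense for all associative algebras \cite{BM}; here we assume only invariance on one manifold.

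Section~\ref{sec.bas} fixes the notation and translates invariance into equations on formal series. The main theorem is proved in Section~\ref{sec.tree}, and its version for bounded order in Section~\ref{sec.fin}. Section~\ref{sec.class} contains the explicit classifications.

\section{Basic definitions and notations}\label{sec.bas}
The manifold $M$ is smooth, connected, oriented and of dimension $n\geq2$. Coefficients are complex.

\subsection{Differential operators acting on tensor fields}
A \emph{type} is an irreducible finite-dimensional representation $(E,\rho)$ of $\mathit{GL}^+(n,\R)$; isomorphic types are identified. We write $\Gamma(E)$ for the sections of the associated bundle and $\Gamma_c(E)$ for those with compact support. In a chart, the Lie derivative is
\[
L_Xs=X.s-\rho(DX)s,
\]
where $DX$ is the Jacobian matrix of $X$. The type of $p$-forms is $\Omega^p$. We set $E^\vee=E^*\otimes\Omega^n$, so that integration pairs $\Gamma(E)$ and $\Gamma_c(E^\vee)$ invariantly. In particular $(\Omega^p)^\vee=\Omega^{n-p}$.

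It is convenient not to distinguish the output of an operator from its inputs. Let $\bE=(E_a)_{a\in A}$ be a nonempty finite family of types, whose indices we call \emph{slots}. We denote by $\D(\bE)$ the module of multilinear forms on $\prod_a\Gamma_c(E_a^\vee)$ obtained by integrating a multidifferential operator with values in $n$-forms. Once a slot $o$ is chosen as the output, integration by parts identifies $\D(\bE)$ with the module of multidifferential operators
\[
\prod_{a\neq o}\Gamma(E_a^\vee)\to\Gamma(E_o).
\]
Their total order does not depend on $o$ and defines a filtration $\D^k(\bE)$. A change of output is called a \emph{transposition}. Thus $\D(E)=\Gamma(E)$ for a single slot, and $\D(W,V^\vee)=\Diff(V,W)$. In the latter case the other choice of output gives $D^t\in\Diff(W^\vee,V^\vee)$.

Let $\I(\bE)$ be the space of $\Vect(M)$-invariant elements of $\D(\bE^\vee)$, that is, of invariant forms on $\prod_a\Gamma_c(E_a)$. These are the invariant differential operators on tensor fields. They have constant coefficients in every chart, and $\I(\bE)$ is finite-dimensional and independent of $M$ \cite{Ki,KMS,CS}. For few slots, the following is known.
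\begin{enumerate}
\item $\I(E)=0$ unless $E=\Omega^n$. The space $\I(\Omega^n)$ is spanned by the integral, which as an operator without inputs is the constant function $1$.
\item An invariant linear operator between two types is a multiple of the identity or of $d:\Gamma(\Omega^p)\to\Gamma(\Omega^{p+1})$ \cite{Ru,Te,Ki}.
\item The invariant bilinear operators are listed in \cite{Gr}.
\end{enumerate}

\subsection{Invariant operations}
An \emph{invariant operation} is a multilinear map
\[
\Phi:\D(\bE_1)\times\cdots\times\D(\bE_p)\to\D(\bF)\qquad(p\geq1)
\]
that commutes with the Lie derivatives and is differential. The last condition means that, for each $k$, the map $\Phi$ sends $\prod_i\D^k(\bE_i)$ into some $\D^l(\bF)$ and is there a multidifferential operator in the coefficients of its arguments. The families $\bE_i$ and $\bF$ being fixed, we denote by $\Op$ the space of invariant operations. We denote by $\Op^k$ the analogous space of maps defined only on $\prod_i\D^k(\bE_i)$.

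The map $\Phi$ is determined by the numbers $\Phi(D_1,\ldots,D_p)(t)$, where $t=(t_b)$ and $t_b\in\Gamma_c(F_b^\vee)$. We regard each $t_b$ as a further argument, with a single slot of type $F_b^\vee$. Let $I$ index all the arguments, old and new. Let $A_i$ be the set of slots of the argument $i$, let $A=\bigsqcup_{i\in I}A_i$, and let $E_a$ be the type of the slot $a$. Then $\Phi$ amounts to an invariant multilinear form $\Theta((D_i)_{i\in I})$. We call $N=|A|$ the \emph{number of slots} of the operation. For instance, a linear map $\Diff(V,W)\to\Diff(V',W')$ has $|I|=3$ and $N=4$.

\subsection{Polynomial formalism}
We work in a chart $\R^n$ and attach a point $x_a\in\R^n$ to each slot $a\in A$. Choose an argument, called $0$, and a slot $o_i$ in each $A_i$. On $(\R^n)^A$ we use the linear coordinates
\[
u=x_{o_0},\qquad v_i=x_{o_i}-u\quad(i\neq0),\qquad w_a=x_a-x_{o_i}\quad(a\in A_i\setminus\{o_i\}).
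\]
The Schwartz kernel of $D_i$ is supported by the diagonal of $(\R^n)^{A_i}$, and
\[
\bigotimes_{i\in I}D_i=\sum_\alpha D_\alpha(u,v)\,\partial_w^\alpha\delta(w)
\]
is a finite sum with smooth coefficients. Since $\Phi$ is differential, an integration by parts in $u$ gives $\Theta=\eval{T,\bigotimes_iD_i}$ for a unique formal kernel
\[
T=\sum_{\alpha,\gamma}t_{\alpha\gamma}(u)\,w^\alpha\,\partial_v^\gamma\delta(v).
\]
The coefficients take their values in $\EE=\bigotimes_aE_a^\vee$, and finitely many $\gamma$ occur for each $\alpha$. Conversely, each such kernel defines a differential operation over $\R^n$. The Lie derivative of $\Theta$ has kernel
\begin{equation}\label{eq.L}
L_XT=\sum_{a\in A}\bigl(X(x_a)\cdot\partial_{x_a}-\rho_a(DX(x_a))\bigr)T,
\end{equation}
where $\rho_a$ is the representation on the factor $E_a^\vee$.

We write $\xi^\gamma$ for $\partial_v^\gamma\delta(v)$. Thus $\partial_v$ acts as multiplication by $\xi$, and $v$ acts as $-\partial_\xi$. In this notation, $T$ is called the \emph{symbol} of $\Phi$. We put
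\[
R=\C[w],\qquad\cO=\C[v,w],\qquad\nu=-n(|I|-1)-\sum_{a\in A}\rho_a(\id).
\]
Note that $\rho_a(\id)$ is a scalar, by Schur's lemma. Finally, $\fa_k\subset R$ is the ideal generated by the monomials of degree $k+1$ in the variables $w_a$ of any one argument. It has no nonzero element of degree at most $k$. It is stable under \eqref{eq.L}, because the coefficient of $\partial_{w_a}$ there is $X(x_a)-X(x_{o_i})$, which vanishes with $w_a$.

\begin{lem}\label{lem.symb}
The space $\Op$ is identified with that of the series $T\in\C[\xi][[w]]\otimes\EE$ such that $L_XT=0$ for every polynomial vector field $X$. The space $\Op^k$ is identified with that of the solutions of the same equations in $(R/\fa_k)[\xi]\otimes\EE$. In both cases, $T$ only involves monomials $w^\alpha\xi^\gamma$ with
\begin{equation}\label{eq.hom}
|\gamma|=|\alpha|+\nu.
\end{equation}
\end{lem}
\begin{proof}
Invariance under constant fields means that the $t_{\alpha\gamma}$ are constant. Each coefficient of $L_XT$ depends on a finite jet of $X$, so that polynomial fields suffice. Operators of order at most $k$ detect exactly the class of $T$ modulo $\fa_k$. The Euler field multiplies the term in $w^\alpha\xi^\gamma$ by $|\alpha|-|\gamma|+\nu$, whence \eqref{eq.hom}. Lastly, a differential operator between natural bundles over $\R^n$ that commutes with all Lie derivatives extends uniquely to a natural operator on oriented manifolds \cite{KMS,CS}. We apply this to each order. As $M$ is connected, the symbol is the same in all oriented charts.
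\end{proof}
By \eqref{eq.hom}, a symbol may be viewed in two ways. It is a series in $w$ with coefficients polynomial in $\xi$, and it is also an element of $R[[\xi]]\otimes\EE$.

\section{Invariant operations in unrestricted order}\label{sec.tree}
\subsection{Tree operations}
Let $\tau$ be a partition of $A$; its blocks are called \emph{nodes}. Let $G_\tau$ be the graph with vertex set $I\sqcup\tau$ in which each slot is an edge, joining the argument and the node that contain it. We say that $\tau$ is a \emph{tree} if $G_\tau$ is connected and has no cycle. A double edge counts as a cycle.

Let $\tau$ be a tree. For each node $\beta$, put $\bE_\beta=(E_a)_{a\in\beta}$ and choose $B_\beta\in\I(\bE_\beta)$. Take one of the arguments $t_b$ as the root. View each of the other $D_i$, and each $B_\beta$, as an operator whose output is the slot that leads to the root. These operators can be composed along the tree. Indeed, the edge $a$ carries a section of $E_a$ when it leaves an argument, and a section of $E_a^\vee$ when it leaves a node. Pairing the result with the root defines an invariant operation, which we call a \emph{tree operation}.

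For example, $D\mapsto D\circ d$ and $(D_1,D_2)\mapsto D_1\circ D_2^t$ are tree operations whose nodes have two slots. In the operation that sends $D$ to the multiplication by $D(1)$, one node has one slot and the other has three.

Let $\Delta_\tau\subset(\R^n)^A$ be the subspace on which the points of each node coincide. Choose a slot in each node $\beta$ and call its point $y_\beta$. For the other slots $a\in\beta$, put $z_a=x_a-y_\beta$. Then $(y,z)$ is a second system of linear coordinates, in which $\Delta_\tau=\{z=0\}$.

\begin{lem}\label{lem.tree}
A tree $\tau$ has $|A|-|I|+1$ nodes. The subspace $\Delta_\tau$ has an equation $v=c_\tau(w)$, where $c_\tau$ is a linear map that determines $\tau$. The symbol of the tree operation defined by $(B_\beta)$ is the expansion in powers of $w$ of the distribution $\bigotimes_\beta B_\beta$. It has the form $e^{-\eval{\xi,c_\tau(w)}}P(\xi)$, with $P$ a polynomial.
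\end{lem}
\begin{proof}
The graph $G_\tau$ has one more vertex than it has edges, which gives the number of nodes. Hence $\dim\Delta_\tau$ is the number of coordinates $(u,w)$. Since $G_\tau$ is connected, the condition $w=0$ forces all the points of a configuration in $\Delta_\tau$ to coincide. So $(u,w)$ are coordinates on $\Delta_\tau$. The resulting expression of $v$ does not involve $u$, as $\Delta_\tau$ is translation invariant. It determines $\Delta_\tau$, and therefore $\tau$.

The distribution $\bigotimes_\beta B_\beta$ is a derivative of $\delta(z)$ with constant coefficients. Now $\delta(z)$ is proportional to $\delta(v-c_\tau(w))$, and it is killed by the constant fields tangent to $\Delta_\tau$. Thus
\[
\bigotimes_\beta B_\beta=P(\partial_v)\,\delta(v-c_\tau(w)),
\]
whose expansion is $e^{-\eval{\xi,c_\tau(w)}}P(\xi)$. This distribution depends smoothly on $w$. It can therefore be paired with $\bigotimes_iD_i$, and the result only depends on its expansion. The pairing is the integral of the product of the kernels of all the $D_i$ and $B_\beta$. Integrating the variables one after the other, from the leaves to the root, gives the composite that defines the tree operation.
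\end{proof}

\subsection{Existence and uniqueness of the tree decomposition}
The argument has three stages. Proposition~\ref{pro.J} shows that every symbol is killed by an ideal $J\subset\cO$ that does not depend on the types. Proposition~\ref{pro.zeros} locates the zeros of $J$. In Theorem~\ref{thm.main}, we split the symbol according to these zeros and identify each piece.

For a nonempty subset $K\subset I\setminus\{0\}$, put $A_K=\bigcup_{i\in K}A_i$. For a linear form $\ell\in\C^{n*}$, put
\[
\pi_{K,\ell}=\prod_{a\in A_K,\ b\notin A_K}\ell(x_a-x_b)^3\ \in\cO.
\]
Let $J$ be the ideal generated by all the $\pi_{K,\ell}$. It is homogeneous.

\begin{prop}\label{pro.J}
The symbol $T$ of an element of $\Op$ or of $\Op^k$ satisfies $JT=0$.
\end{prop}
\begin{proof}
Fix $K$ and $\ell$, and write $s_a=\ell(x_a)$ and $\pi=\pi_{K,\ell}$. We first construct a polynomial $g(t)=\sum_jg_jt^j$, with coefficients polynomial in the $s_a$, such that
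\begin{equation}\label{eq.g}
g(s_a)=\pi\ \ (a\in A_K),\qquad g(s_b)=0\ \ (b\notin A_K),\qquad g'(s_a)=0\ \ (a\in A).
\end{equation}
For $a\in A_K$, set
\[
h_a(t)=\prod_{b\notin A_K}(t-s_b)^2(3s_a-s_b-2t),\qquad\pi_a=\prod_{b\notin A_K}(s_a-s_b)^3.
\]
The factor of index $b$ in $h_a$ has derivative $6(t-s_b)(s_a-t)$. Hence $h_a-\pi_a$ vanishes to second order at $s_a$, and $h_a$ vanishes to second order at each $s_b$. Since $\pi=\prod_a\pi_a$, the polynomial
\[
g=\pi-\prod_{a\in A_K}(\pi_a-h_a)
\]
satisfies \eqref{eq.g}.

As $n\geq2$, there is a vector $Z\neq0$ with $\ell(Z)=0$. Let $X_j(x)=\ell(x)^jZ$. By \eqref{eq.L} and \eqref{eq.g},
\[
0=\sum_jg_j\,L_{X_j}T=\sum_{a\in A}\bigl(g(s_a)\,Z\cdot\partial_{x_a}-g'(s_a)\rho_a(Z\otimes\ell)\bigr)T=\pi\sum_{a\in A_K}Z\cdot\partial_{x_a}T.
\]
A common translation of the points of $A_K$ changes only the $v_i$ with $i\in K$. The operator $\sum_{a\in A_K}Z\cdot\partial_{x_a}$ is therefore the multiplication by the nonzero linear form $\sum_{i\in K}\eval{Z,\xi_i}$. It is injective, also modulo $\fa_k$. It commutes with $\pi$ because $\ell(Z)=0$. Hence $\pi T=0$.
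\end{proof}

Let $F=\C(w)$ be the field of fractions of $R$.

\begin{prop}\label{pro.zeros}
The $R$-modules $\cO/J$ and $\cO/J^2$ are finitely generated. Every zero of the ideal $JF[v]$ over an algebraic closure of $F$ is one of the points $v=c_\tau(w)$, where $\tau$ is a tree.
\end{prop}
\begin{proof}
Let $(x_a)$ be a zero of $J$ with coordinates in a field containing $\C$. Let $\tau$ be the partition of $A$ defined by the equalities $x_a=x_b$. For each $K$, the polynomial $\ell\mapsto\pi_{K,\ell}(x)$ vanishes identically. So does one of its factors, that is, $x_a=x_b$ for some $a\in A_K$ and $b\notin A_K$. Hence $G_\tau$ is connected.

If $w=0$, it follows that all the points coincide, and $v=0$. By the Nullstellensatz, $\cO/(J^2+w\cO)$ is finite-dimensional. The graded Nakayama lemma gives the first assertion.

Assume now that the coordinates of $w$ are the indeterminates of $F$. A cycle in $G_\tau$ passes through distinct arguments $i_1,\ldots,i_r$. It enters $i_j$ by a slot $a_j$ and leaves it by another slot $a'_j$, and $x_{a'_j}=x_{a_{j+1}}$, indices being taken modulo $r$. Therefore
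\[
\sum_j(x_{a'_j}-x_{a_j})=0.
\]
Each term is a nonzero linear combination of the $w_a$ with $a\in A_{i_j}$. We would thus get a nontrivial linear relation between the indeterminates. So $\tau$ is a tree, and $v=c_\tau(w)$.
\end{proof}

\begin{thm}\label{thm.main}
Let $n\geq2$. For all families of types $\bE_1,\ldots,\bE_p$ and $\bF$, the tree operations define an isomorphism
\[
\bigoplus_{\tau\ \mathrm{tree}}\ \bigotimes_{\beta\in\tau}\I(\bE_\beta)\longrightarrow\Op.
\]
\end{thm}
\begin{proof}
We view symbols in $F[[\xi]]\otimes\EE$. For each tree, put
\[
\mathcal{M}_\tau=e^{-\eval{\xi,c_\tau(w)}}\,F[u,\xi]\otimes\EE.
\]
The points $c_\tau(w)$ are distinct, so the sum of the spaces $\mathcal{M}_\tau$ is direct. Together with Lemma~\ref{lem.tree}, this proves injectivity.

Let $T$ be the symbol of an invariant operation. The space $F[[\xi]]$ is the dual of $F[v]$, on which $v$ acts by multiplication. By Proposition~\ref{pro.J}, each component of $T$ is a linear form on $F[v]/JF[v]$. By Proposition~\ref{pro.zeros}, this algebra is a finite product of local algebras, located at points $c_\tau(w)$. A linear form on the factor at $c_\tau(w)$ is a combination of derivatives evaluated at this point. Hence
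\[
T=\sum_\tau T_\tau,\qquad T_\tau=e^{-\eval{\xi,c_\tau(w)}}P_\tau(w,\xi),\qquad P_\tau\in F[\xi]\otimes\EE.
\]
For polynomial $X$, the operator $L_X$ is a differential operator with polynomial coefficients in $(u,w,\xi)$. It preserves each $\mathcal{M}_\tau$. Therefore $L_XT_\tau=0$ for every $\tau$.

Fix $\tau$. On the dense open subset of $(\R^n)^A$ where the denominators of $P_\tau$ do not vanish, we identify $T_\tau$ with the distribution $P_\tau(w,\partial_v)\delta(v-c_\tau(w))$. This identification respects derivatives and multiplication by the coordinates, so the distribution is killed by all the $L_X$. In the coordinates $(y,z)$, it is a finite sum
\[
T_\tau=\sum_\gamma t_\gamma(y)\,\partial_z^\gamma\delta(z)
\]
with rational coefficients $t_\gamma$.

Write $L_X=\sum_\beta L^\beta_X$, where $L_X^\beta$ collects the terms of \eqref{eq.L} with $a\in\beta$. The coefficients of $L_X^\beta T_\tau$ at a point $y$ depend only on a jet of bounded order of $X$ at $y_\beta$. Take $y$ generic, so that the $y_\beta$ are distinct. Given $X$ and $\beta$, Hermite interpolation provides a polynomial field $X'$ that has the same jet as $X$ at $y_\beta$ and a zero jet at the other nodes. Evaluating $L_{X'}T_\tau=0$ at $y$, we obtain
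\[
L^\beta_XT_\tau=0\qquad\text{for all }X\text{ and }\beta.
\]
For constant $X$, this equation reads $X\cdot\partial_{y_\beta}t_\gamma=0$. Thus the $t_\gamma$ are constant, and $T_\tau$ lies in $\bigotimes_\beta\mathcal{C}_\beta$, where $\mathcal{C}_\beta$ is the space of elements of $\D(\bE_\beta^\vee)$ with constant coefficients. The operators $L_X^\beta$ act on the factor $\mathcal{C}_\beta$ only, and their common kernel there is $\I(\bE_\beta)$. Consequently $T_\tau\in\bigotimes_\beta\I(\bE_\beta)$, and Lemma~\ref{lem.tree} concludes the proof.
\end{proof}

The assumption $n\geq2$ cannot be dropped. On the line, every $D\in\Diff(\Omega^0,\Omega^0)$ is uniquely written $D=D(1)+D'\circ d$. The map $D\mapsto D'$ is invariant, but it is not a combination of tree operations.

\section{Invariant operations in bounded order}\label{sec.fin}
We now show that a truncated symbol extends as soon as enough of its terms are known. The number of terms needed is read from the ideal $J$, and is therefore independent of the types.

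\begin{lem}\label{lem.deg}
There is a nondecreasing function $c:\N\to\N$, independent of $n$, with the following property. If there are $N$ slots, the graded $R$-module $\cO/J$ has a presentation with generators and relations of degree at most $c(N)-2$, and $\cO/J^2$ has generators of degree at most $c(N)-2$.
\end{lem}
\begin{proof}
We must bound the degrees that occur in $\Tor^R_j(\cO/J^r,\C)$ for $j\leq1$ and $r\leq2$. For fixed $n$, these spaces are finite-dimensional by Proposition~\ref{pro.zeros}.

Put $U=\C^{n*}$, so that $\cO=S(U\otimes\C^{N-1})$ and $R=S(U\otimes\C^{N-|I|})$. The ideal $J$ is functorial in $U$. The spaces above are the homology of the Koszul complex
\[
(\cO/J^r)\otimes\wedge^\bullet(U\otimes\C^{N-|I|}),
\]
which in each degree is a complex of polynomial functors of $U$. By the formulas of Cauchy and Pieri, the Schur functors that occur in homological degree $j\leq1$ have at most $N$ rows. Such a functor is nonzero on $\C^N$. Hence a bound valid for $n=N$ is valid for all $n$. It remains to note that $N$ slots can be distributed among arguments in finitely many ways.
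\end{proof}

\begin{thm}\label{thm.fin}
Let $n\geq2$, and consider operations with $N$ slots of arbitrary types.
\begin{itemize}
\item[(a)] If $\nu$ is an integer and $k\geq c(N)-\nu$, the restriction $\Op\to\Op^k$ is bijective.
\item[(b)] For every $k$, an element of $\Op^k$ either is a linear combination of tree operations, or vanishes whenever the orders of its arguments add up to at most $k-c(N)$.
\end{itemize}
\end{thm}
\begin{proof}
Write $c=c(N)$. To a series $T$ in $\xi$, associate the $R$-linear map $\kappa_T(h)=(hT)|_{\xi=0}$ on $\cO$. This identifies $R[[\xi]]\otimes\EE$ with $\Hom_R(\cO,R\otimes\EE)$, and similarly modulo $\fa_k$. An ideal kills $T$ if and only if $\kappa_T$ vanishes on it. Condition \eqref{eq.hom} means that $\kappa_T$ lowers degrees by $\nu$.

Assume that $k\geq c-\nu$, and let $T$ be the symbol of an element of $\Op^k$. By Proposition~\ref{pro.J}, $\kappa_T$ is a homogeneous map $\cO/J\to(R/\fa_k)\otimes\EE$. The generators and relations of Lemma~\ref{lem.deg} are sent to degrees at most $c-\nu\leq k$, in which $R\to R/\fa_k$ is bijective. So $\kappa_T$ lifts uniquely to a homogeneous map $\cO/J\to R\otimes\EE$. In other words, there is a unique series $\widetilde T$ that satisfies \eqref{eq.hom}, is killed by $J$, and reduces to $T$ modulo $\fa_k$. In view of Proposition~\ref{pro.J}, this already shows that the restriction is injective.

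It remains to check that $\widetilde T$ is invariant. Let $X$ be homogeneous of degree $s\leq3$, and let $T'\in R[[\xi]]\otimes\EE$ be the coefficient of a monomial in $u$ in $L_X\widetilde T$. The commutator of $L_X$ with a product of two elements of $J$ belongs to $J\cO[u]$, since $L_X$ is of first order. Therefore $J^2T'=0$. Moreover, $\kappa_{T'}$ is homogeneous and raises degrees by at most $s-1-\nu\leq2-\nu$. It thus sends the generators of $\cO/J^2$ to degrees at most $c-\nu\leq k$. But $T'$ vanishes modulo $\fa_k$, because $L_XT=0$. Hence $T'=0$.

So $\widetilde T$ is killed by the fields of degree at most $3$. These generate the Lie algebra of polynomial vector fields. Indeed, if $\ell(Z)=1$, the brackets of $\ell^2Z$ and $\ell^3Z$ produce all the $\ell^jZ$ with $j\geq4$, and such fields span the homogeneous fields of degree $j$. This proves (a).

For (b), we may assume that $\nu$ is an integer, since otherwise $\Op^k=0$. If $k\geq c-\nu$, we apply (a) and Theorem~\ref{thm.main}. If not, \eqref{eq.hom} shows that all the monomials of $T$ have $|\alpha|\geq-\nu>k-c$, which is the second alternative.
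\end{proof}

For given types, $\nu$ is fixed, so that only tree operations survive for large $k$. If the types are allowed to vary, the second alternative occurs for arbitrarily large $k$, as the components of the principal symbol show.

\section{Invariant operations on particular modules}\label{sec.class}
\subsection{Invariant operators on forms}
Theorem~\ref{thm.main} becomes explicit whenever the nodes are known. For forms, they are given by a classical fact (cf.\ \cite{KMS,NS}), whose short proof we include. A binomial coefficient $\binom{r}{j}$ is zero unless $0\leq j\leq r$.

\begin{lem}\label{lem.forms}
Let $q=q_1+\cdots+q_r$. The space $\I(\Omega^{q_1},\ldots,\Omega^{q_r})$ has dimension $\binom{r-1}{n-q}$. A basis consists of the forms
\[
(\omega_1,\ldots,\omega_r)\mapsto\int\eta_1\wedge\cdots\wedge\eta_{r-1}\wedge\omega_r,
\]
where $\eta_a=d\omega_a$ for exactly $n-q$ indices $a$, and $\eta_a=\omega_a$ for the others.
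\end{lem}
\begin{proof}
Integrate by parts so that $\omega_r$ is not differentiated. The integrand is then unique, has constant coefficients and commutes with linear fields. Its part with $j_a$ derivatives on $\omega_a$ is an equivariant map
\[
\bigotimes_a\bigl(S^{j_a}\C^{n*}\otimes\wedge^{q_a}\C^{n*}\bigr)\to\wedge^n\C^{n*}.
\]
Homotheties force $\sum_a(j_a+q_a)=n$. As $\wedge^n\C^{n*}$ occurs once in the $n$-th tensor power of $\C^{n*}$, the map is a multiple of the complete alternation. The latter vanishes if some $j_a\geq2$. Otherwise it gives one of the stated forms, which are invariant and independent.
\end{proof}

\subsection{Classification}
Theorems~\ref{thm.forms} and~\ref{thm.fun} concern operators on forms and on functions. Theorems~\ref{thm.words} and~\ref{thm.lin} concern linear operators between arbitrary types. Theorem~\ref{thm.iso} classifies the modules themselves, and Theorem~\ref{thm.comm} is a purely algebraic form of the main result. We keep assuming that $n\geq2$.

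\begin{thm}\label{thm.forms}
Assume that each slot $a\in A$ has type $\Omega^{q_a}$, and put $q_\beta=\sum_{a\in\beta}q_a$. Every invariant operation is then generated by composition, transposition, $d$, the wedge product and the constant $1$, and
\begin{equation}\label{eq.dim}
\dim\Op=\sum_{\tau\ \mathrm{tree}}\ \prod_{\beta\in\tau}\binom{|\beta|-1}{n-q_\beta}.
\end{equation}
Moreover, $\Op^k=\Op$ for all $k\geq c(N)+N^2$, whatever $n$ and the degrees $q_a$.
\end{thm}

\begin{thm}\label{thm.fun}
Every invariant operation on multidifferential operators from functions to functions is a linear combination of expressions built from the arguments by substitution, multiplication of functions and the constant $1$.
\end{thm}

\begin{thm}\label{thm.words}
Assume that $V_i\neq\Omega^0$ and $W_i\neq\Omega^n$ for $1\leq i\leq p$. The invariant operations $\prod_i\Diff(V_i,W_i)\to\Diff(V,W)$ have as a basis the composable words
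\[
B_0\circ D_{\sigma(1)}^{\,\prime}\circ B_1\circ\cdots\circ B_{p-1}\circ D_{\sigma(p)}^{\,\prime}\circ B_p
\]
from $V$ to $W$, where $\sigma$ is a permutation, each $D_i^{\,\prime}$ is $D_i$ or $D_i^t$, and each $B_j$ is the identity or $d$. In particular, if $V$ is not a bundle of forms and $V\neq V^\vee$, the only invariant operations on $\Diff(V,V)$ are the multilinear noncommutative polynomials.
\end{thm}

\begin{thm}\label{thm.lin}
For arbitrary types, the space of invariant linear operations $\Diff(V,W)\to\Diff(V',W')$ is the direct sum of the spaces spanned by the following maps:
\begin{itemize}
\item[(i)] $D\mapsto B_0\circ D\circ B_1$;
\item[(ii)] $D\mapsto B_0\circ D^t\circ B_1$;
\item[(iii)] $D\mapsto B(D(1),\cdot)$, if $V=\Omega^0$;
\item[(iv)] $D\mapsto B(D^t(1),\cdot)$, if $W=\Omega^n$.
\end{itemize}
Here $B_0$ and $B_1$ are the identity or $d$, whenever the composite makes sense. The operator $B$ is any invariant bilinear operator from $\Gamma(W)\times\Gamma(V')$, respectively $\Gamma(V^\vee)\times\Gamma(V')$, to $\Gamma(W')$. An invariant operation defined on $\Diff^k(V,W)$ either is a sum of such maps or vanishes on $\Diff^{k-c(4)}(V,W)$.
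\end{thm}

\begin{thm}\label{thm.iso}
Let $\bE$ and $\bF$ have at most $N$ slots each, and let $k\geq c(2N)$ or $k=\infty$. There are mutually inverse invariant operations between $\D^k(\bE)$ and $\D^k(\bF)$ if and only if $\bF$ is a permutation of $\bE$.
\end{thm}

Let $W_n$ be the Lie algebra of polynomial vector fields, and let $\Pol(E)$ be the $W_n$-module of polynomial sections of type $E$.

\begin{thm}\label{thm.comm}
For all types $F_1,\ldots,F_r$ and $G_1,\ldots,G_s$, with $r,s\geq1$, the space
\[
\Hom_{W_n}\Bigl(\bigotimes_{b=1}^r\Pol(F_b),\ \bigotimes_{a=1}^s\Pol(G_a)\Bigr)
\]
is the direct sum, over all maps $\phi:\{1,\ldots,r\}\to\{1,\ldots,s\}$, of the spaces
\[
\bigotimes_{a=1}^s\I\bigl(G_a^\vee,(F_b)_{b\in\phi^{-1}(a)}\bigr).
\]
In particular, for every $r$, the commutant of $W_n$ in $\C[x^1,\ldots,x^n]^{\otimes r}$ is the algebra of the monoid of all maps of $\{1,\ldots,r\}$ into itself.
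\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm.forms}]
The first assertion and \eqref{eq.dim} follow from Theorem~\ref{thm.main} and Lemma~\ref{lem.forms}. By Theorem~\ref{thm.fin}, it remains to show that $\nu\geq-N^2$ as soon as $\Op$ or $\Op^k$ contains a nonzero symbol $T$.

All the $E_a^\vee$ are bundles of forms. Fix a basis of $\EE$ made of products of the $dx^l$, and consider a term $w^\alpha\xi^\gamma e$ of $T$. Let $\alpha_l$ and $\gamma_l$ be its degrees in the $l$-th coordinates of the $w_a$ and of the $\xi_i$. Let $m_l\geq0$ be the number of occurrences of $dx^l$ in $e$. Invariance under $x^l\partial_l$ gives
\[
\alpha_l-\gamma_l-(|I|-1)+m_l=0,\qquad\text{hence}\qquad\alpha_l\leq\gamma_l+|I|-1.
\]
Take a nonzero part of $T$ that is homogeneous in $w$. Its coefficients, as polynomials in $w$, span a nonzero $\mathit{gl}(n,\C)$-submodule of $R$ or of $R/\fa_k$. There are $N-|I|$ vector variables $w_a$, so that a highest weight vector of this submodule involves at most $N-|I|$ of the $n$ coordinates. Thus $T$ has a term in which at most $N-|I|$ of the $\alpha_l$ are nonzero. For this term,
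\[
-\nu=|\alpha|-|\gamma|\leq(N-|I|)(|I|-1)\leq N^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fun}]
All the slots have type $\Omega^0$ or $\Omega^n$. Take as the root the $n$-form against which the final output is tested. Every other argument has exactly one slot of type $\Omega^0$. Hence there are $|A|-|I|+1$ slots of type $\Omega^n$, as many as there are nodes. By Lemma~\ref{lem.forms}, a node that contributes contains at most one of them, and therefore exactly one. By the same lemma, it multiplies the functions in its other slots, the empty product being $1$.

Orient the edges of type $\Omega^0$ from arguments to nodes, and the others from nodes to arguments. Each vertex other than the root then has exactly one outgoing edge. In a tree, this forces all the edges to point towards the root. So no transposition occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.words}]
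Here $|A|=2p+2$ and $|I|=p+2$, so that a tree has $p+1$ nodes. A node with a single slot contributes only if this slot has type $\Omega^n$. This is excluded for the slots $W_i$ and $V_i^\vee$ by assumption. The two remaining slots cannot be alone in their nodes, since the tree is connected.

All the nodes therefore have exactly two slots. The tree is a path between the two arguments that come from the target, and it is described by a permutation and a choice of transpositions. Each node carries a multiple of the identity or of $d$. The conclusion follows from Theorem~\ref{thm.main}. Under the last assumption, neither $d$ nor a transpose can occur in a composable word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lin}]
A tree attaches each of the two slots coming from the target to one of the two slots of $D$. The two bijective attachments give (i) and (ii). In the other two, one slot of $D$ is alone in its node. It must have type $\Omega^n$, and it receives the constant $1$. The remaining node has three slots, which gives (iii) and (iv). The last assertion is Theorem~\ref{thm.fin}(b).
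\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.iso}]
The condition is sufficient, because the definition of $\D^k(\bE)$ is symmetric in the slots. Conversely, let $\Phi:\D^k(\bE)\to\D^k(\bF)$ and $\Psi$ be mutually inverse. Assume first that $k$ is finite. As $\Phi$ and $\Psi$ do not vanish in order $0$, they extend to all orders by Theorem~\ref{thm.fin}(b). For endomorphisms one has $\nu=0$, so the extensions are still mutually inverse by Theorem~\ref{thm.fin}(a). We may thus take $k=\infty$.

Let $S$ and $S'$ be the sets of slots of $\bE$ and $\bF$. The trees for $\Phi$ are the maps $\phi:S'\to S$. A corresponding operation substitutes, in the slot $a$ of its argument, the value of an invariant operator on the sections $t_b$ with $\phi(b)=a$. Likewise, the trees for $\Psi$ are the maps $\psi:S\to S'$, and the composite of two tree operations belongs to the tree $\phi\circ\psi$.

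By the uniqueness in Theorem~\ref{thm.main}, some pair with $\phi\circ\psi=\id_S$ has a nonzero composite. Hence $|S|\leq|S'|$, and by symmetry $|S|=|S'|$. So $\psi$ is bijective, and for each $a$ there are nonzero invariant linear operators in both directions between $E_a^\vee$ and $F_{\psi(a)}^\vee$. They cannot both be multiples of $d$, which raises the degree. Thus $F_{\psi(a)}=E_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.comm}]
Let the argument $0$ have $s$ slots, of types $G_a^\vee$, and take $r$ further arguments with one slot each, of types $F_b$. An element $h$ of $\bigotimes_b\Pol(F_b)$ is a polynomial in the points $u+v_b$. It can be paired, by integration in $v$, with any $T\in R[[\xi]]\otimes\EE$. The result is a polynomial in $(u,w)$, that is, an element of $\bigotimes_a\Pol(G_a)$.

Every linear map that commutes with the constant fields arises in this way from a unique $T$, which is found by evaluating at $u=0$. The map commutes with $X$ if and only if $L_XT=0$. In that case $T$ satisfies \eqref{eq.hom}, so it is the symbol of an invariant operation. We apply Theorem~\ref{thm.main}, the trees being the maps $\phi$.

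If all the $F_b$ and $G_a$ are $\Omega^0$, each node is one-dimensional by Lemma~\ref{lem.forms}. The corresponding map sends $h(x_1,\ldots,x_r)$ to $h(x_{\phi(1)},\ldots,x_{\phi(r)})$, which gives the last assertion.
\end{proof}

As a check, consider the maps $\Diff(\Omega^p,\Omega^0)\to\Diff(\Omega^q,\Omega^0)$ studied in \cite{Po,BHMP}. The four trees of Theorem~\ref{thm.lin} contribute to \eqref{eq.dim} the numbers
\[
\binom{1}{p-q},\qquad\binom{1}{n-q}\binom{1}{p-n},\qquad\binom{0}{p}\binom{2}{-q},\qquad0.
\]
They account for the maps $D$ and $D\circ d$, for $D^t$ and $D^t\circ d$ when $p=n$, and for $D(1)$ when $p=q=0$. This is the list obtained in \cite{BHMP} for $k\geq3$.

\end{document}
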